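\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\op{\oplus} \def\ot{\otimes}
\def\End{\operatorname{End}}
\def\Tor{\operatorname{Tor}}
\def\ann{\operatorname{ann}}
\def\k{\mathbbm{k}}
\def\m{\mathfrak{m}}

\begin{document}
\title{\bf Smooth cubic forms, their Hessians and Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth cubic forms which, read as superpotentials, define Calabi-Yau algebras of dimension 3. They are exactly the forms which are not sums of two forms in disjoint sets of variables. It follows that the apolar algebra of a smooth cubic form is Koszul whenever it is quadratic, so the question of Conca, Rossi and Valla has a positive answer for all smooth cubics. The main step is to show that the Hessian hypersurface of such a form is irreducible and normal. This was known in at most six variables, by work of Bricalli, Favale and Pirola, and we prove it in any number of variables. The proof is a study of the multiplication matrices of a Frobenius algebra of length 3.
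\end{abstract}

\maketitle

\section*{Introduction}

Following ideas of Dubois-Violette \cite{DV}, He, Van Oystaeyen and Zhang \cite{HVZ} studied a Calabi-Yau algebra of dimension 3 through the matrices that describe the product of its Yoneda algebra, which is a Frobenius algebra of length 3. Homological properties then become identities between these matrices. One outcome is a short proof, in the connected case, of Bocklandt's theorem \cite{Bo} that the algebra comes from a superpotential. In that work the algebra is known in advance to be Artin-Schelter (AS) Gorenstein. We ask the opposite question: does a given superpotential define a Calabi-Yau algebra?

We consider symmetric superpotentials of degree 3, that is, cubic forms $f$ in $n\ge3$ variables. The Frobenius algebra is then the apolar algebra $R_f$, and the question amounts to asking whether $R_f$ is Koszul. Conca, Rossi and Valla \cite{CRV} proved that $R_f$ is Koszul for generic $f$, and asked whether it is Koszul whenever it is quadratic. This holds for $n\le5$ (see the account in \cite{MSS}). It fails for $n\ge9$ by Mastroeni, Schenck and Stillman \cite{MSS}, and for $n=8$ by McCullough and Seceleanu \cite{MS}. These counterexamples are idealizations, so their cubic forms are singular. To our knowledge, the question has remained open for smooth cubics.

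The multiplication matrix of $R_f$ is the Hessian matrix of $f$, and this ties the question to a classical one. Call $f$ a {\it direct sum} (or of Thom-Sebastiani type) if in some coordinates it is a sum of two forms in disjoint sets of variables. The Hessian of a direct sum is reducible. Is this the only way in which the Hessian of a smooth cubic can be reducible? For cubic surfaces the question goes back to Segre \cite{Se}. Bricalli, Favale and Pirola \cite{BFP2} proved for $n\le6$ that the Hessian of a smooth cubic which is not a direct sum is irreducible and normal. They left the case $n\ge7$ open, and we know of no later progress.

The aim of this paper is to settle both problems for every $n$. Theorem \ref{main} says that a smooth cubic $f$ is not a direct sum if and only if its Hessian is irreducible and normal, if and only if $R_f$ is Koszul, if and only if $f$ defines a Calabi-Yau algebra. We prove nothing new about singular cubics or about non-symmetric superpotentials.

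The paper has four sections. Section 1 fixes notation and recalls the results we quote. In Section 2 we study pairs $y,z$ of elements of degree one in $R_f$ with $yz=0$. The variety of such pairs, and the tangent spaces to the rank loci of the Hessian matrix, were used before in \cite{AR,BFP1,BFP2}. What we add is a family of matrices, obtained by dividing one multiplication matrix by another, which satisfies relations of Clifford type (Proposition \ref{split}).

Section 3 contains the main step. We show that the nonzero eigenvalues of these matrices are linear forms, and deduce that a general zero divisor of degree one kills only a line unless $f$ is a direct sum (Theorem \ref{exact}). The statement on Hessians is Theorem \ref{hess}. As a by-product, we find the Galois group of the polar map.

In Section 4 we return to algebras. We prove Theorem \ref{main} and apply it to Poincar\'e series and to PBW-deformations.

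\section{Preliminaries}

We work over an algebraically closed field $\k$ of characteristic zero. Let $V$ be a vector space of dimension $n\ge3$, let $F\in (V^*)^{\ot3}$ be a symmetric trilinear form, and put $f(x)=F(x,x,x)$. For $x,y\in V$ we write
$$xy=F(x,y,-)\in V^*.$$
This product and the pairing $V\times V^*\to\k$ make
$$R_f=\k\op V\op V^*\op\k$$
a commutative graded Frobenius algebra of length 3. Its maximal ideal is denoted by $\m$. For subspaces $K,K'\subseteq V$, the span of all products is written $KK'$, and $K^2=KK$. The symbol $\perp$ refers to the pairing of $V$ with $V^*$. In this notation, $f$ is a direct sum when $V=V_1\op V_2$ with $V_1,V_2\neq0$ and $V_1V_2=0$.

{\bf Convention:} the form $f$ is always {\it smooth}, that is, $x^2\ne0$ for every nonzero $x\in V$.

In particular $V^2=V^*$, so $R_f$ is generated by $V$; it is the apolar algebra of $f$. For $x\in V$, put
$$L_x:V\to V^*,\quad L_x(v)=xv,\qquad K_x=\ker L_x.$$
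As $L_x$ is symmetric, $xV=K_x^\perp$. In a basis, $6L_x$ is the Hessian matrix of $f$ at $x$. Put $h(x)=\det L_x$ and $H=\{x\in V: h(x)=0\}$. The {\it Hessian hypersurface} is the subscheme $h=0$ of $\mathbb{P}(V)$.

The map $q:V\to V^*$, $q(x)=x^2$, is homogeneous with $q^{-1}(0)=\{0\}$, hence finite. Its differential at $x$ is $2L_x$. In characteristic zero, the restriction of a finite map to a subvariety has injective differential at a general point. We use this several times. For instance, it gives $h\neq0$.

\begin{lem}\label{span}
Every subspace $K\subseteq V$ satisfies $\dim K^2\ge\dim K$. If equality holds, then for general $z\in K$ the set $\{z'\in K: z'^2=z^2\}$ has $2^{\dim K}$ elements and spans $K$.
\end{lem}
\proof The map $q:K\to K^2$ is finite, which gives the inequality. If both spaces have dimension $m$, this map is given by $m$ quadrics and has degree $2^m$. So a general fibre consists of $2^m$ distinct points. By B\'ezout's theorem, at most $2^{m-1}$ of them lie in any one hyperplane of $K$. \qed

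Let $W\subseteq V^*\ot V^*$ be the space of the bilinear forms $F(x,-,-)$, $x\in V$. The algebra defined by the superpotential $F$ is
$$A_f=T(V^*)/(W).$$
In coordinates, it has generators $X_1,\dots,X_n$ and relations $\sum_{j,l}F_{ijl}X_jX_l=0$ for $i=1,\dots,n$. Its quadratic dual $A_f^!$ is the algebra defined by the quadratic relations of $R_f$. The terms AS-Gorenstein, Calabi-Yau, PBW-deformation and potential are used as in \cite{HVZ}. In particular, no Noetherian or growth condition is imposed.

\begin{lem}\label{dict}
{\rm(i)} If $R_f$ is Koszul, then $A_f$ is Calabi-Yau of dimension 3.

{\rm(ii)} If $f$ is a direct sum, then $R_f$ is not quadratic and $A_f$ is not Calabi-Yau of dimension 3.
\end{lem}
\proof (i) Here $R_f=A_f^!$, so $A_f$ is Koszul of global dimension 3 and its Yoneda algebra is Frobenius. Hence $A_f$ is AS-Gorenstein \cite{Smi}. Choose a basis $x_1,\dots,x_n$ of $V$, with dual basis $X_1,\dots,X_n$, and put $r_i=F(x_i,-,-)$. Write
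$$F=\sum Q^{(1)}_{ij}r_i\ot X_j=\sum Q^{(2)}_{ij}X_i\ot r_j.$$
By \cite[Corollary 4.3]{HVZ}, $A_f$ is Calabi-Yau if and only if $Q^{(1)}$ is the transpose of $Q^{(2)}$. Since $F$ is symmetric, both are the identity matrix.

(ii) The two summands of $F$ are linearly independent elements of
$$C=(W\ot V^*)\cap (V^*\ot W).$$
The space $C$ is dual to the degree 3 part of $A_f^!$, so $A_f^!\neq R_f$. It is also the degree 3 part of $\Tor_3^{A_f}(\k,\k)$. A connected graded Calabi-Yau algebra of dimension 3 is AS-Gorenstein of global dimension 3 \cite{BT}, so its $\Tor_3(\k,\k)$ has dimension one. \qed

That direct sums have a relation of top degree is well known; see \cite{BBKT}. The last tool we need is the criterion of Conca, Trung and Valla.

\begin{lem}[\cite{CTV}]\label{filt}
Let $R$ be a commutative standard graded algebra. Let $\mathcal F$ be a family of ideals generated by linear forms, containing $0$ and the graded maximal ideal. Assume that every nonzero $I\in\mathcal F$ can be written as $J+(u)$, with $u$ a linear form, $J\in\mathcal F$, $J\neq I$ and $(J:u)\in\mathcal F$. Then $R$ is Koszul.
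\end{lem}

\section{Zero divisors of degree one}

We begin with the ramification of $q$. The point of the next lemma is that the kernel $K_x$ can be read off from $x^2$.

\begin{lem}\label{branch}
There is a closed subset $\Sigma\subseteq V$ of dimension at most $n-2$ with the following property. If $x\in H\setminus\Sigma$, $x'\in H$ and $x'^2=x^2$, then $K_{x'}=K_x$, and this space is a line.
\end{lem}
\proof Give $H$ and $B=q(H)$ their reduced structures. Both have pure dimension $n-1$. Let $H'\subseteq H$ consist of the singular points of $H$ and the smooth points at which $q|_H$ has non-injective differential. It is closed of dimension at most $n-2$. Put
$$\Sigma=q^{-1}\big(q(H')\cup\operatorname{Sing}B\big).$$
This is a union of fibres of $q$. For $x\in H\setminus\Sigma$, the map $L_x$ sends the tangent space $T_xH$ onto the hyperplane $T_{x^2}B$. As $xV\ne V^*$, we get $xV=T_{x^2}B$. Hence $K_x=(T_{x^2}B)^\perp$ depends only on $x^2$. \qed

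Now consider
$$\Gamma=\{(y,z)\in V\times V: yz=0\},\qquad \sigma:\Gamma\to V,\quad\sigma(y,z)=y+z.$$
The equation $yz=0$ is equivalent to $(y+z)^2=(y-z)^2$. So $\Gamma$ is the fibre product of $q$ with itself, and $\sigma$ is finite. Since $\Gamma$ is cut out by $n$ equations, each of its irreducible components has dimension exactly $n$ and is mapped onto $V$ by $\sigma$. We call the components $V\times0$ and $0\times V$ {\it trivial}. A general fibre of $\sigma$ has $2^n>2$ points, so there is a nontrivial component.

Fix a nontrivial component $Z$, and let $Y$ be the closure of its first projection. Choose a smooth dense open subset $Y^\circ\subseteq Y\setminus\{0\}$ on which $\dim K_y$ and $\dim K_y^2$ are constant and $q|_Y$ has injective differential. The spaces $K_y$ form a vector bundle $\mathcal K$ on $Y^\circ$. Its total space is an irreducible subset of $\Gamma$ containing a dense open part of $Z$, so its closure is $Z$. Therefore
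\begin{equation}\label{dim}
\dim Y=n-\dim K_y\qquad(y\in Y^\circ).
\end{equation}

Fix $y\in Y^\circ$, and put $K=K_y$ and $T=(K^2)^\perp\subseteq V$. Let $t\in T_yY$, and pull $\mathcal K$ back to the point $y+\varepsilon t$, where $\varepsilon^2=0$. Each $v\in K$ extends to a vector $v+\varepsilon v'$ killed by $y+\varepsilon t$. This means $tv+yv'=0$. Evaluating on $K$ gives $F(t,K,K)=0$, so $T_yY\subseteq T$. On the other hand, $\dim T\le n-\dim K=\dim Y$ by Lemma \ref{span} and (\ref{dim}). Hence
$$T=T_yY\qquad\text{and}\qquad \dim K^2=\dim K.$$
The intersection $K\cap T$ is the kernel of the differential of $q|_Y$ at $y$, which is zero. So $V=K\op T$ and $V^*=T^\perp\op K^\perp$, where $T^\perp=K^2$.

It follows that $L_y$ maps $T$ bijectively onto $yV=K^\perp$. Also $KT\subseteq K^\perp$, because $F(K,T,K)=0$. We may therefore define a linear map $\Phi:K\to\End(T)$ by
\begin{equation}\label{phi}
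vt=y\cdot\Phi(v)t\qquad(v\in K,\ t\in T).
\end{equation}
In other words, $\Phi(v)=L_y^{-1}L_v$ on $T$. By (\ref{phi}), the fibre of $\mathcal K$ at $y+\varepsilon t$ is spanned over $\k[\varepsilon]$ by the vectors $v-\varepsilon\Phi(v)t$, $v\in K$.

Next, let $\sum_i v_iw_i=0$ be a relation with $v_i,w_i\in K$, and let $t\in T$. The multiplication map from $S^2\mathcal K$ to the trivial bundle with fibre $V^*$ has constant rank on $Y^\circ$. So its kernel is a subbundle, and the relation extends to $y+\varepsilon t$. Thus
$$\sum_i\big(v_i-\varepsilon\Phi(v_i)t\big)\big(w_i-\varepsilon\Phi(w_i)t\big)\in\varepsilon K^2 .$$
By (\ref{phi}), the coefficient of $-\varepsilon$ on the left is
$$y\cdot\sum_i\big(\Phi(w_i)\Phi(v_i)+\Phi(v_i)\Phi(w_i)\big)t.$$
It lies in $K^2\cap K^\perp=0$. Hence $\sum_i\big(\Phi(w_i)\Phi(v_i)+\Phi(v_i)\Phi(w_i)\big)=0$. So $\Phi(v)^2$ is a linear function of $v^2$.

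Finally, we discard the special points. For each nontrivial component $Z$, the set of $(y,z)\in Z$ with $y\notin Y^\circ$ has dimension less than $n$. So does the set of $(y,z)\in\Gamma$ with $z+\lambda y\in\Sigma$ for some $\lambda\ne0$, since it is an image of $\k^\times\times\sigma^{-1}(\Sigma)$. Let $V^\circ$ be the complement in $V$ of $H$ and of the closures of the images of these sets under $\sigma$. It is open and dense. A {\it splitting} is an expression
$$x=y+z\qquad\text{with}\qquad x\in V^\circ,\quad y\neq0,\quad z\neq0,\quad yz=0.$$
This notion is symmetric in $y$ and $z$. We collect what has been shown.

\begin{prop}\label{split}
Let $x=y+z$ be a splitting, $K=K_y$ and $T=(K^2)^\perp$. Then:

{\rm(i)} $\dim K^2=\dim K$, $V=K\op T$ and $y\in T$;

{\rm(ii)} $L_y:T\to K^\perp$ is bijective, and {\rm(\ref{phi})} defines a linear map $\Phi:K\to\End(T)$ with $\Phi(v)y=0$ for all $v\in K$;

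{\rm(iii)} there is a linear map $\Psi:K^2\to\End(T)$ with $\Phi(v)^2=\Psi(v^2)$ for all $v\in K$;

{\rm(iv)} $z+\lambda y\notin\Sigma$ for all $\lambda\neq0$.
\end{prop}

Note that $y+z'$ is again a splitting for general $z'\in K$, because $y+K$ meets the open set $V^\circ$.

For $v\in K$ and $\lambda\in\k$, the map $L_{v+\lambda y}$ is block diagonal. It sends $K$ into $T^\perp$, where it agrees with $L_v$. It sends $T$ into $K^\perp$, where it equals $L_y(\Phi(v)+\lambda)$. Therefore
\begin{equation}\label{block}
K_{v+\lambda y}=(K\cap K_v)\op\ker(\Phi(v)+\lambda).
\end{equation}

\begin{cor}\label{semi}
Let $x=y+z$ be a splitting. Then $L_xT=K^\perp$, and the operator $N=L_x^{-1}L_y$ on $V$ satisfies $\ker N=\ker N^2$.
\end{cor}
\proof As $x\notin H$, the map $L_x$ is bijective. It sends $T$ into $K^\perp$, and the two spaces have the same dimension. So $N$ is zero on $K$ and restricts to an automorphism of $T$. \qed

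\section{Hessians of smooth cubic forms}

Keep the notation of Proposition \ref{split}. A {\it weight} is a nonzero linear form $\alpha$ on $K$ for which there is a nonzero $u\in T$ with $\Phi(v)u=\alpha(v)u$ for all $v\in K$. We call $u$ a weight vector. There are finitely many weights, since weight vectors of distinct weights are linearly independent.

\begin{prop}\label{weights}
{\rm(i)} For every $v\in K$, each nonzero eigenvalue of $\Phi(v)$ equals $\alpha(v)$ for some weight $\alpha$.

{\rm(ii)} For every weight $\alpha$ there is $e_\alpha\in K$ with $F(e_\alpha,v,w)=\alpha(v)\alpha(w)$ for all $v,w\in K$.
\end{prop}
\proof (i) First let $z\in K$ be general, so that $y+z$ is a splitting and Lemma \ref{span} applies to $z$. Let $\Phi(z)u=au$ with $a\neq0$ and $u\neq0$. The point $p=z-ay$ satisfies $pu=0$ by (\ref{block}). So $p\in H$, and $p\notin\Sigma$ by Proposition \ref{split}(iv).

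Let $z'\in K$ satisfy $z'^2=z^2$. Then $\Phi(z')^2=\Phi(z)^2$ by Proposition \ref{split}(iii). Hence $\Phi(z')$ has an eigenvalue $a'=\pm a$. The point $p'=z'-a'y$ lies in $H$ by (\ref{block}), and
$$p'^2=z^2+a^2y^2=p^2.$$
Lemma \ref{branch} now gives $K_{p'}=K_p=\k u$. Thus $\Phi(z')u=a'u$. These elements $z'$ span $K$ by Lemma \ref{span}. So $u$ is a weight vector, and $a$ is the value of its weight at $z$.

It follows that $\Phi(v)\prod_\alpha(\Phi(v)-\alpha(v))$ is nilpotent for general $v\in K$, where the product runs over the weights. Nilpotency is a closed condition, so this holds for all $v\in K$.

(ii) If $u$ has weight $\alpha$, then $\Psi(v^2)u=\alpha(v)^2u$. The squares span $K^2$, so there is a linear form $\ell$ on $K^2$ with $\ell(v^2)=\alpha(v)^2$. As $K^2=T^\perp$ is dual to $K$, the form $\ell$ is evaluation at some $e_\alpha\in K$. Polarizing gives the claim. \qed

\begin{thm}\label{exact}
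Assume that $f$ is not a direct sum. Then every splitting $x=y+z$ satisfies $K_y=\k z$ and $K_z=\k y$.
\end{thm}
\proof Let $m$ be the largest value of $\dim K_y$ among all splittings $y+z$. We assume $m\ge2$ and show that $f$ is a direct sum. Fix a splitting with $\dim K_y=m$, and keep the notation above.

{\it Step 1: there is a decomposition $K=K_0\op K_1$ such that $K_0\neq0$, $K_0K_1=0$, and all weights vanish on $K_0$.}

If there is no weight, take $K_0=K$ and $K_1=0$. Otherwise choose a weight $\alpha$, and put $e=e_\alpha$, $K_0=\ker\alpha$ and $K_1=\k e$. For $v\in K_0$, Proposition \ref{weights}(ii) gives $ev\in K^2\cap K^\perp=0$. As $e\neq0$, smoothness gives $e^2\ne0$, and so $e\notin K_0$. Hence $K=K_0\op K_1$, and $\dim K_0=m-1\ge1$.

Write a general element of $K$ as $z_0+ce$, with $z_0\in K_0$ and $c\ne0$. Then $ce+(y+z_0)$ is a splitting, so $\dim K_e\le m$. By (\ref{block}) we have $K_e=K_0\op\ker\Phi(e)$. Since $\Phi(e)y=0$, this forces
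$$\ker\Phi(e)=\k y.$$
Suppose that $\beta$ is a weight not proportional to $\alpha$, with weight vector $u$. On $K$ we have
$$\alpha(e_\beta)\,\alpha=F(e,e_\beta,-)=\beta(e)\,\beta,$$
so $\beta(e)=0$. Then $u\in\ker\Phi(e)=\k y$. This is impossible, since $\Phi(K)y=0$ and $\beta\ne0$. So every weight is a multiple of $\alpha$ and vanishes on $K_0$.

{\it Step 2: $K_0T=0$.}

Take a general $z=z_0+z_1\in K$, with $z_i\in K_i$, and put $x=y+z\in V^\circ$. Then $x=z_0+(y+z_1)$ is a splitting. By Corollary \ref{semi} applied to this splitting, the operator
$$N=L_x^{-1}L_{z_0}$$
satisfies $\ker N=\ker N^2$. It preserves $T$, because $z_0T\subseteq K^\perp=L_xT$.

Let $\mu\in\k$. By Proposition \ref{weights}(i) and Step 1, each nonzero eigenvalue of $\Phi(z-\mu z_0)$ is the value at $z$ of a weight. It is therefore an eigenvalue of $\Phi(z)$. Since $K_x=0$, formula (\ref{block}) shows that $-1$ is not an eigenvalue of $\Phi(z)$. Hence $\Phi(z-\mu z_0)+1$ is invertible, and $L_{x-\mu z_0}$ is injective on $T$. So
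$$1-\mu N=L_x^{-1}L_{x-\mu z_0}$$
is injective on $T$ for every $\mu$. Thus $N|_T$ is nilpotent. As $\ker N=\ker N^2$, we get $N|_T=0$, that is, $z_0T=0$. The elements $z_0$ obtained in this way are dense in $K_0$, which proves Step 2.

The two steps give $V=K_0\op(K_1\op T)$ with $K_0(K_1\op T)=0$. Both summands are nonzero, as $y\in T$. So $f$ is a direct sum. \qed

We can now describe the Hessian.

\begin{thm}\label{hess}
Let $f$ be a smooth cubic form in $n\ge3$ variables. Its Hessian hypersurface is irreducible and normal if and only if $f$ is not a direct sum.
\end{thm}
\proof If $f=f_1+f_2$ is a direct sum, then $h$ is the product of the Hessians of $f_1$ and $f_2$. These are nonconstant and involve disjoint sets of variables, so the hypersurface is reducible.

Assume that $f$ is not a direct sum. Let $c\ge2$, and let $D$ be an irreducible component of the locally closed set $\{y\ne0:\dim K_y=c\}$. The pairs $(y,z)$ with $y\in D$ and $z\in K_y$ form an irreducible subset of $\Gamma$ of dimension $\dim D+c$. If this dimension were $n$, the subset would be dense in a nontrivial component. It would then contain a splitting, contrary to Theorem \ref{exact}. Hence $\dim D\le n-c-1$. So the set $\{y\in V:\dim K_y\ge2\}$ has dimension at most $n-3$.

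If $K_y=\k z$ is a line, the adjugate of $L_y$ is a nonzero multiple of $z\ot z$. The differential of $h$ at $y$ is then a nonzero multiple of $F(-,z,z)=z^2$, which is not zero. So the affine scheme $h=0$, of dimension $n-1$, is smooth outside a subset of codimension at least two. It is a hypersurface, so it is normal by Serre's criterion. It is a cone, hence connected, and therefore irreducible. The same then holds for the projective hypersurface. \qed

\begin{rem}
{\rm For $n\le6$, Theorem \ref{hess} is the main result of \cite{BFP2}, whose proof analyses families of triples of points with pairwise zero products. The identification of the singular locus of the Hessian with the set where $\dim K_y\geq2$ is also known; see \cite{AR,BFP1}. The part of our argument which removes the bound on $n$ is Proposition \ref{weights}.}
\end{rem}

The map $q$ induces the {\it polar map} $\mathbb P(V)\to\mathbb P(V^*)$, a finite morphism of degree $2^{n-1}$.

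\begin{cor}
If $f$ is not a direct sum, then the Galois group of its polar map is the symmetric group on $2^{n-1}$ letters.
\end{cor}
\proof By Theorem \ref{exact} and (\ref{dim}), each nontrivial component of $\Gamma$ is the closure of the line bundle $\mathcal K$ over an open subset of a component of $H$. Since $H$ is irreducible, there is only one such component. Its pairs $(y,z)$ with $y,z\neq0$ map, by $(y,z)\mapsto([y+z],[y-z])$, onto the set of all pairs of distinct points with the same polar image. This set is therefore irreducible, and the group is doubly transitive.

For general $y\in H$ we have $K_y=\k z$ and $K_z=\k y$. If $y'\in H$ and $y'^2=y^2$, Lemma \ref{branch} gives $y'z=0$, so $y'\in\k y$. Thus a general branch point has only one ramification point above it. Its index is two, because the ramification divisor $h=0$ is reduced. So the group contains a transposition. Being doubly transitive, it contains all of them. \qed

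\section{Calabi-Yau algebras defined by smooth cubic forms}

It remains to pass from matrices to resolutions. The following criterion is essentially the one used for generic cubics in \cite{CRV}; see also \cite{HS}. We include the short proof.

\begin{prop}\label{koszul}
Suppose that $y,z\in V$ are nonzero, $K_y=\k z$ and $K_z=\k y$. Then $\ann(y)=(z)$ and $\ann(z)=(y)$ in $R_f$, and $R_f$ is Koszul.
\end{prop}
\proof We have $zV=K_z^\perp=y^\perp$, which is the degree 2 part of $\ann(y)$. The ideals $(z)$ and $\ann(y)$ also agree in degree 1, and both contain the socle. So $\ann(y)=(z)$, and likewise $\ann(z)=(y)$.

Let $\mathcal F$ consist of $0$ and the ideals $(U)$, where $U\subseteq V$ is a subspace containing $y$ or $z$. We check the hypothesis of Lemma \ref{filt}. By symmetry we may assume $y\in U$. If $u\notin\k y$, then $uz\neq0$, so $uV$ is not contained in the hyperplane $z^\perp=yV$. Hence $(U)\supseteq\m^2$ whenever $\dim U\ge2$.

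If $U=\k y$, take $J=0$. Then $(J:y)=(z)\in\mathcal F$.

If $U=\k y\op\k u$, take $J=(y)$. The ideal $(J:u)$ contains $\m^2$, because $J$ contains the socle. Its degree 1 part is the hyperplane $U'=\{v\in V:F(u,v,z)=0\}$. This contains $y$ and has dimension $n-1\geq2$. So $(J:u)=(U')\in\mathcal F$.

If $\dim U\ge3$, write $U=U''\op\k u$ with $y\in U''$, and take $J=(U'')$. Then $J\supseteq\m^2$, so $(J:u)=\m\in\mathcal F$. \qed

Putting the pieces together, we obtain our main result.

\begin{thm}\label{main}
For a smooth cubic form $f$ in $n\ge3$ variables, the following are equivalent:

{\rm(i)} $f$ is not a direct sum;

{\rm(ii)} the Hessian hypersurface of $f$ is irreducible and normal;

{\rm(iii)} there are $y,z\in V$ with $\ann(y)=(z)$ and $\ann(z)=(y)$ in $R_f$;

{\rm(iv)} $R_f$ is Koszul;

{\rm(v)} $R_f$ is quadratic;

{\rm(vi)} $A_f$ is Calabi-Yau of dimension 3.
\end{thm}
\proof (i) $\Longleftrightarrow$ (ii) is Theorem \ref{hess}.

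(i) $\Longrightarrow$ (iii). Splittings exist, because $\Gamma$ has a nontrivial component. Apply Theorem \ref{exact} and Proposition \ref{koszul} to one of them.

(iii) $\Longrightarrow$ (iv). The elements $y,z$ are nonzero, and in degree 1 the hypothesis reads $K_y=\k z$ and $K_z=\k y$. So Proposition \ref{koszul} applies.

Koszul algebras are quadratic, so (iv) implies (v). By Lemma \ref{dict}(i), (iv) implies (vi). By Lemma \ref{dict}(ii), each of (v) and (vi) implies (i). \qed

\begin{rem}
{\rm By the proof of Lemma \ref{dict}(ii), the conditions of the theorem hold exactly when $(W\ot V^*)\cap(V^*\ot W)$ has dimension one. So for a smooth cubic, the rank of a single matrix decides the Calabi-Yau property. Smoothness cannot be dropped: by \cite{MS}, there are quadratic algebras $R_f$, with $f$ singular, over which the resolution of $\k$ stays linear for arbitrarily many steps without being linear.}
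\end{rem}

Gorenstein local rings with $\m^4=0$ can have transcendental Poincar\'e series \cite{Bog}. However, Henriques and \c{S}ega \cite{HS} proved the following. If such a ring has embedding dimension $n\geq3$ and contains elements of $\m$ satisfying the annihilator conditions in (iii), then the Poincar\'e series of every finitely generated module is rational with denominator $1-nt+nt^2-t^3$. This was known to apply to generic cubics, and it now gives the next result.

\begin{cor}
Let $f$ be smooth and not a direct sum. For every finitely generated $R_f$-module $M$, the series
$$(1-nt+nt^2-t^3)\sum_{i\geq0}\dim\Tor^{R_f}_i(M,\k)\,t^i$$
is a polynomial.
\end{cor}

We close with the deformations of $A_f$. The description of Calabi-Yau deformations in \cite{HVZ} assumes, in the non-augmented case, that the graded algebra is a domain. For our algebras this is automatic.

\begin{cor}
Let $f$ be smooth and not a direct sum. Then $A_f$ is a domain with Hilbert series $(1-nt+nt^2-t^3)^{-1}$. Its Calabi-Yau PBW-deformations are exactly the algebras defined by the potentials $F+g$ with $g$ of degree at most 2.
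\end{cor}
\proof The Hilbert series follows from Koszul duality with $R_f$. The relations of $A_f$ are sums of anticommutators. So $A_f$ is the enveloping algebra of a graded Lie superalgebra generated by odd elements of degree one. If a nonzero odd homogeneous element $a$ of this superalgebra had $[a,a]=0$, then $A_f$ would be free over $\k[a]/(a^2)$ and would have infinite global dimension. Hence there is no such element. By the theorem of Aubry and Lemaire \cite{AL}, this implies that $A_f$ is a domain.

Berger and Taillefer \cite[Section 3]{BT} proved that adding terms of lower degree to the superpotential of a graded Calabi-Yau algebra of dimension 3 gives a Calabi-Yau PBW-deformation. Conversely, by \cite[Theorem 4.11]{HVZ}, every Calabi-Yau PBW-deformation of such an algebra arises in this way when the algebra is a domain. \qed

\end{document}
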